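\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Surfaces with rational double points over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Enriques surfaces, properly elliptic surfaces and surfaces of general type over $\Z$, all with $p_g=q=0$, whose fibers have only rational double points. In particular, the moduli stack of canonical models of surfaces has $\Z$-points, and they are Zariski dense in one of its components. Whether all fibers can be smooth remains open.
\end{abstract}

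\maketitle

\section{Introduction}

Few varieties over $\Q$ have good reduction at every prime. Abrashkin and Fontaine proved that no non-zero abelian variety does, and hence no curve of positive genus, as Shafarevich had predicted \cite{Ab1,Fo1}. They later showed that a smooth projective surface over $\Z$ has $p_g=q=0$ \cite{Ab2,Fo2}. Apart from the rational surfaces, this leaves three classes: Enriques surfaces, properly elliptic surfaces and surfaces of general type.

Schr\"oer excluded Enriques surfaces \cite{Sch}. Bernasconi, Martin and Patakfalvi ask whether the other two classes occur \cite{BMP}. For abelian varieties the obstruction survives singularities: Chung shows that every flat projective model over $\Z$ has a fiber which is singular along a divisor \cite[Cor.~1.14]{Ch}.

This paper treats the version of the problem that belongs to moduli theory, where rational double points are allowed. By an \emph{RDP surface over $\Z$} we mean a flat projective $\Z$-scheme whose geometric fibers are integral surfaces with at most rational double points. The analogue of a curve of genus at least two over $\Z$ is an RDP surface with ample canonical sheaf, that is, a $\Z$-point of the stack of canonical models. In this setting all three classes occur.

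\begin{thm}\label{main}
\begin{enumerate}
\item For each $\kappa\in\{0,1,2\}$ there are infinitely many RDP surfaces over $\Z$ such that the minimal resolution of every geometric fiber is a minimal surface of Kodaira dimension $\kappa$ with $h^1(\OO)=h^2(\OO)=0$. Their complex fibers are smooth, not simply connected, and pairwise non-isomorphic. For $\kappa=0$ the resolutions are classical Enriques surfaces.
\item The complex fibers of RDP surfaces over $\Z$ with ample canonical sheaf are Zariski dense in the moduli space of Godeaux surfaces with torsion group $\Z/5\Z$.
\item One of the surfaces in \textup{(1)} with $\kappa=2$ is a regular scheme, and is smooth over $\Z$ outside exactly two closed points.
\item The classes of the Enriques--Kodaira classification that contain the resolved complex fiber of an RDP surface over $\Z$ are exactly the following: rational, K3, Enriques, properly elliptic, general type.
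\end{enumerate}
\end{thm}

Thus Schr\"oer's theorem does not extend to rational double points. For canonical models of surfaces, both of Shafarevich's statements about curves fail: there are examples over $\Z$, and there are infinitely many with the same invariants. The theorem does not answer the question of \cite{BMP} itself, which requires smooth fibers.

Our surfaces are quotients of hypersurfaces by $\mu_2$, $\mu_3$ and $\mu_5$. Over a field such constructions are classical. The double quadric is Horikawa's \cite{Ho} and the quintic is Godeaux's. Their quotients by $\mu_p$ in characteristic $p$ go back to Bombieri and Mumford for Enriques surfaces \cite{BM3} and to Lang for Godeaux surfaces \cite{La}. The task is to find integral equations that control every prime at once. Section~\ref{s:prel} collects the tools. The three Kodaira dimensions are treated in Sections~\ref{s:0}--\ref{s:2}, and Section~\ref{s:proof} assembles the proof of Theorem~\ref{main}.

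\section{Quotients and double points}\label{s:prel}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$.

\subsection{Free actions of $\mu_n$}\label{ss:quot}

Let $n$ be a prime. Let $P$ be a smooth quasi-projective threefold over $\Z$ with an action of $\mu_n$. Consider an invariant effective Cartier divisor $Y\subset P$ which is flat and projective over $\Z$ and misses the fixed locus. The group scheme $\mu_{n,k}$ has no non-trivial proper subgroup schemes, so the action on $Y$ is free. The quotient
\[
\pi\colon Y\longrightarrow X=Y/\mu_n
\]
is therefore a torsor over a projective scheme, and
\[
\pi_*\OO_Y=\bigoplus_{i=0}^{n-1}L^i,\qquad L^n\cong\OO_X,
\]
for a line bundle $L$. Since $\OO_X$ is a direct summand, $X$ is flat over $\Z$ and $X_k=Y_k/\mu_n$.

As $\pi$ is faithfully flat, $X_k$ is Gorenstein, and it is smooth at the image of every smooth point of $Y_k$. The relative dualizing sheaf of $\pi$ is a power of $\pi^*L\cong\OO_Y$, so $\pi^*\omega_{X_k}\cong\omega_{Y_k}$. For $p\neq n$ the map $Y_k\to X_k$ is \'etale, and the two surfaces have the same types of singularities. For $p=n$ we have to compute on $X_k$ itself.

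\begin{lem}\label{l:inv}
Assume that $X_k$ has at most rational double points, that
\[
h^0(\OO_{Y_k})=1,\qquad h^1(\OO_{Y_k})=0,\qquad h^2(\OO_{Y_k})=n-1,
\]
and that $\omega_{Y_k}$ is nef of numerical dimension $\kappa$. Then $X_k$ is integral, and its minimal resolution $S$ is a minimal surface of Kodaira dimension $\kappa$ with $h^1(\OO_S)=h^2(\OO_S)=0$. The pull-back of $L$ to $S$ has order $n$.
\end{lem}

\begin{proof}
The surface $X_k$ is connected and normal, hence integral. The decomposition of $\pi_*\OO_{Y_k}$ shows that $h^1(\OO_{X_k})=0$ and that $L$ is non-trivial on $X_k$. The singularities are rational, so pull-back to $S$ preserves the cohomology of line bundles. Riemann--Roch on $S$ gives $\chi(L^i)=\chi(\OO_S)$. Hence $\chi(\OO_S)=\chi(\OO_{Y_k})/n=1$ and $h^2(\OO_S)=0$. The resolution is crepant, so $K_S$ is nef of numerical dimension $\kappa$. By the classification of surfaces, $\kappa$ is the Kodaira dimension of $S$ \cite{BM2,BM3}.
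\end{proof}

Table~\ref{tab} lists the three cases that we use. The cohomological hypotheses of Lemma~\ref{l:inv} hold in each of them over every field. In the first case the direct image of $\OO_Y$ on $\PP^1\times\PP^1$ is $\OO\oplus\OO(-2,-2)$. In the other two, one uses the ideal sequence of $Y$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|c|c|}
\hline
n&Y&\omega_Y&\kappa\\\hline
2&\text{double cover of }\PP^1\times\PP^1&\OO&0\\\hline
3&\text{divisor of bidegree }(3,3)\text{ in }\PP^1\times\PP^2&\OO(1,0)&1\\\hline
5&\text{quintic in }\PP^3&\OO(1)&2\\\hline
\end{array}
\]
\caption{The covering surfaces}\label{tab}
\end{table}

\subsection{Recognizing double points}

The following standard criterion covers all but one of our singularities. We regard $0$ as the square of a linear form.

\begin{lem}\label{l:A}
Let $f\in k[[x,y,z]]$ define an isolated singularity. If the quadratic part of $f$ is not the square of a linear form, then the singularity has type $A_r$ for some $r$.
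\end{lem}

\begin{proof}
After a linear change of coordinates, the quadratic part is $xy+cz^2$. The form $xy$ is non-degenerate in every characteristic. Successive substitutions in $x$ and $y$ therefore remove all other monomials divisible by $x$ or $y$, and leave $f=xy+h(z)$. Here $h\neq0$ because the singularity is isolated.
\end{proof}

For $p=2$ the hypothesis says that some mixed second derivative of $f$ is non-zero at the origin.

\subsection{A sieve}

We also need Ekedahl's sieve, in the following form.

\begin{thm}[{\cite{Ek}; see also \cite{Po}}]\label{t:sieve}
Let $B\subset\A^r_{\Z[1/N]}$ be a closed subset whose generic fiber has codimension at least two. Assume that $B(\F_p)\neq\F_p^r$ for all $p\nmid N$. Then each residue class modulo $N$ contains a set of positive density of vectors $c\in\Z^r$ such that $c\bmod p\notin B(\F_p)$ for all $p\nmid N$.
\end{thm}

\section{Enriques surfaces}\label{s:0}

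Let $P$ be the total space of $\OO(2,2)$ over $\PP^1\times\PP^1$, with affine coordinates $s,u$ on the base and $w$ on the fiber. Let $\mu_2$ act with weight one on $s$, $u$ and $w$. In each of the four standard charts all three coordinates have odd weight, so the fixed locus consists of the four origins. Put
\[
t=s^2,\qquad e_0=t^2+t+1,\qquad e_1=t^2+t-1.
\]
For $m\in\Z$ define $Y\subset P$ by
\begin{equation}\label{eq:0}
w^2+(t-1)uw=e_1u^4+mu^2+e_0.
\end{equation}
In the chart at $u=\infty$, the equation has the same shape with $e_0$ and $e_1$ exchanged. The constant and leading coefficients of $e_0$ and $e_1$ are $\pm1$. Hence $Y$ misses the fixed locus.

\begin{prop}\label{p:0}
For every $m$, the quotient $X=Y/\mu_2$ is an RDP surface over $\Z$. Its complex fiber is smooth for $m\gg0$, and these fibers fall into infinitely many isomorphism classes.
\end{prop}

The proof occupies the rest of this section.

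\subsection{Characteristic $p\neq2$}

After completing the square, $Y_k$ is the double cover branched along the curve
\[
D\colon\quad f=4e_1u^4+bu^2+4e_0=0,\qquad b=(t-1)^2+4m.
\]
Since $e_0-e_1=2$, the curve $D$ contains no line $s=\mathrm{const}$. On such a line $f$ is a quadratic polynomial in $u^2$, so its zeros with $u\neq0,\infty$ have multiplicity at most two. On the lines $u=0$ and $u=\infty$, the equation of $D$ restricts to $e_0(s^2)$ and $e_1(s^2)$. These do not vanish at $s=0,\infty$, so their zeros also have multiplicity at most two. Thus every point of $D$ has multiplicity at most two.

A multiple component of $D$ would dominate the $s$-line. This would force
\[
R=b^2-64e_0e_1
\]
to vanish identically. The coprime polynomials $e_0,e_1\in k[t]$ would then both be squares. That is impossible, as their discriminants are $-3$ and $5$. Hence $D$ is reduced, and Lemma~\ref{l:A} applies at every singular point of $Y_k$.

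\subsection{Characteristic $2$}

Here $e_0=e_1$, so by symmetry we may assume $u\neq\infty$. The derivatives of \eqref{eq:0} with respect to $w$ and $u$ are $(t+1)u$ and $(t+1)w$. Hence a singular point of $Y_k$ satisfies either $t=1$, or $u=w=e_0=0$. The same computation in the chart at $s=\infty$ finds no singular point over $s=\infty$. So we may work where $s$ is invertible.

There the invariant coordinates are $t$, $U=u/s$ and $W=w/s$, and $X_k$ is given by
\[
\Phi=W^2+(t+1)UW+(t^3+t^2+t)U^4+mU^2+t+1+t^{-1}=0.
\]
On $t=1$ we have
\[
\Phi=W^2+U^4+mU^2+1,\qquad \Phi_t=UW.
\]
These have finitely many common zeros, so the singularities of $X_k$ are isolated. The mixed second derivatives of $\Phi$ are $t+1$, $U$ and $W$. They vanish together only at $(t,U,W)=(1,0,0)$, where $\Phi=1$. Lemma~\ref{l:A} therefore applies at every singular point of $X_k$.

\subsection{The complex fibers}

Over $\C$ the zeros of $e_0(s^2)$ and $e_1(s^2)$ are simple, so $D$ is smooth along $u=0,\infty$. If $e_1=0$, the zeros of $f$ with $u\neq0,\infty$ are simple. If $e_1\neq0$, we have
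\[
16e_1f=(8e_1u^2+b)^2-R.
\]
So $D$ is smooth provided that $R$ has four distinct non-zero roots. The leading coefficient of $R$ is $-63$, and $R(0)=(4m+1)^2+64$. Moreover
\begin{equation}\label{eq:lim}
\lim_{m\to\infty}m^{-2}R(\sqrt m\,t)=(4-7t^2)(4+9t^2).
\end{equation}
Thus $Y_\C$ is a smooth K3 surface for $m\gg0$, and it is the universal cover of $X_\C$.

The function $s$ defines a genus one fibration on $Y_\C$. Its set $\Sigma_m$ of critical values consists of the zeros of $e_0e_1R$ on the $s$-line. It contains eight points that do not depend on $m$. By \eqref{eq:lim}, it also contains finite points that tend to $\infty$ with $m$. A given finite subset of $\PP^1$ is projectively equivalent to only finitely many sets containing three prescribed points. Hence the $\Sigma_m$ fall into infinitely many projective equivalence classes. By Sterk's theorem, a projective K3 surface has only finitely many genus one fibrations up to automorphisms \cite{St}. So the surfaces $Y_\C$, and with them the $X_\C$, fall into infinitely many isomorphism classes. This proves Proposition~\ref{p:0}.

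\section{Properly elliptic surfaces}\label{s:1}

Let $\mu_3$ act on $P=\PP^1\times\PP^2$ with weights $(0,1)$ on $(s_0,s_1)$ and $(0,1,2)$ on $(x,y,z)$. For an integer $m\equiv2\pmod3$, define $Y$ by
\begin{equation}\label{eq:1}
(s_0^3-s_1^3)(x^3+y^3+z^3)=\bigl(ms_0^3-(m-1)s_1^3\bigr)xyz.
\end{equation}
The fixed locus consists of the six coordinate points. At each of them the left side is $\pm1$ and the right side is $0$, so $Y$ misses the fixed locus.

\begin{prop}\label{p:1}
The quotient $X=Y/\mu_3$ is an RDP surface over $\Z$ with smooth complex fiber. As $m$ varies, these fibers fall into infinitely many isomorphism classes.
\end{prop}

\subsection{Characteristic $p\neq3$}

The two coefficients in \eqref{eq:1} form a basis of $\Z s_0^3+\Z s_1^3$. Hence $Y_k\to\PP^1$ is the pull-back of the Hesse pencil
\[
x^3+y^3+z^3=\lambda xyz
\]
by a triple cover branched at $\lambda=m$ and $\lambda=m-1$. The singular members of the pencil are four triangles, at $\lambda^3=27$ and $\lambda=\infty$. Every singular point of $Y_k$ is therefore one of finitely many nodes of fibers. At such a point the quadratic part is not a square, because its restriction to the plane of the fiber is not. Lemma~\ref{l:A} applies.

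\subsection{Characteristic $3$}

If both coefficients in \eqref{eq:1} are non-zero, the fiber is smooth. Indeed, its partial derivatives vanish only at the coordinate points of $\PP^2$, and these do not lie on it. This applies to $s_0=0$ and to $s_1=0$, since $m(m-1)\neq0$ in $k$.

Elsewhere put $s=s_1/s_0$ and $t=s^3$, and replace $y,z$ by the invariants $y/s$ and $sz$. Then $X_k$ is given by
\[
\Phi=(1-t)(x^3+ty^3+t^{-1}z^3)+(t+1)xyz=0.
\]
The fibers with $t\neq\pm1$ are smooth. The fiber $t=1$ is a triangle and is handled as above. With $\tau=t+1$ and $\ell=x-y-z$, we have
\[
\Phi\equiv-\ell^3+\tau(xyz+h^3)\pmod{\tau^2}
\]
for some linear form $h$. The singular points with $\tau=0$ satisfy $\ell=xyz+h^3=0$. On the line $\ell=0$ the form $xyz=(y+z)yz$ is not a cube, so there are finitely many of them.

This line contains no coordinate point. Hence the cubic $xyz+h^3=0$ is smooth at each of these points. The quadratic part of $\Phi$ at such a point is thus $\tau(\xi+c\tau)$, where $\xi$ is a non-zero linear form in the plane coordinates. This is not a square, and Lemma~\ref{l:A} applies.

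\subsection{The complex fibers}

The total space of the Hesse pencil is smooth, and so are its fibers at $m$ and $m-1$. Hence $Y_\C$ and $X_\C$ are smooth. By Lemma~\ref{l:inv}, $X_\C$ has Kodaira dimension one, so its elliptic fibration is unique. The two multiple fibers are $3$-isogenous to the Hesse cubics with parameters $m$ and $m-1$. Their $j$-invariants take infinitely many values as $m$ varies. This proves Proposition~\ref{p:1}.

\section{Godeaux surfaces}\label{s:2}

Let $\mu_5$ act on $P=\PP^3$ with weight $i$ on $x_i$, for $1\leq i\leq4$. The space $V$ of invariant quintics is spanned by the four powers $x_i^5$ and the following monomials $M_1,\dots,M_8$:
\begin{gather*}
x_1^3x_3x_4,\quad x_1x_2^3x_3,\quad x_2x_3^3x_4,\quad x_1x_2x_4^3,\\
x_1^2x_2x_3^2,\quad x_1^2x_2^2x_4,\quad x_1x_3^2x_4^2,\quad x_2^2x_3x_4^2.
\end{gather*}
For $c\in\Z^8$, the quintic
\[
Y_c\colon\quad x_1^5+x_2^5+x_3^5+x_4^5+\sum_j c_jM_j=0
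\]
misses the fixed locus, which consists of the four coordinate points. Put $X_c=Y_c/\mu_5$.

\subsection{An explicit family}

\begin{prop}\label{p:2}
Let $c=(m,0,\dots,0)$ with $5\nmid m$. Then $X_c$ is an RDP surface over $\Z$. Its fiber at $5$ has exactly one singular point, of type $E_8$. Its fiber at a prime dividing $27m^5+3125$ has exactly one singular point, of type $A_4$. All other fibers are smooth. If $27m^5+3125$ is squarefree, then $X_c$ is regular.
\end{prop}

\begin{proof}
Let $p\neq5$ and write $M=mx_1^3x_3x_4$. A singular point of $Y_{c,k}$ satisfies
\[
x_2=0,\qquad 5x_1^5=-3M,\qquad 5x_3^5=5x_4^5=-M.
\]
Hence $M\neq0$ and $p\neq3$. Normalizing $x_1=1$, we obtain
\[
x_3^5=x_4^5=\tfrac13,\qquad mx_3x_4=-\tfrac53.
\]
This system is solvable exactly when $27m^5+3125=0$ in $k$. Its five solutions then form one orbit. Multiply the coordinates $x_3,x_4$ of a solution by $1+\xi$ and $1+\eta$. The local equation becomes $x_2^5$ plus a polynomial in $\xi,\eta$ with leading term
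\[
M(-2\xi^2+\xi\eta-2\eta^2).
\]
This form has discriminant $-15M^2\neq0$, so the point has type $A_4$.

By Hensel's lemma, this critical point of $1+x_3^5+x_4^5+mx_3x_4$ lifts to the Witt vectors. At the lift we have $5x_3^5=5x_4^5=-M$, so $M^3=m^5/25$, and the critical value is $v=1+3M/5$. It satisfies
\[
v(v^2-3v+3)=1+\frac{27m^5}{3125}.
\]
Since $p\neq3$, the valuation of $v$ equals that of $27m^5+3125$. The total space is regular at the point if this valuation is one.

Now let $p=5$. The quintic is smooth unless $x_1=0$ or $x_3=x_4=0$. Consider first a point with exactly two non-zero coordinates $x_i,x_j$. The invariant coordinates near it are $T=(x_j/x_i)^5$ and two further functions that vanish at the point. Modulo those two, the equation is $1+T$. Hence $X_{c,k}$ is smooth there.

The remaining points have $x_1=0$ and $x_2x_3x_4\neq0$. In the chart $x_2=1$, $x_3\neq0$, the invariant coordinates over $\Z$ are
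\[
T=x_3^5,\qquad u=x_1x_3,\qquad y=x_4/x_3^2,
\]
and the equation of $X_c$ is
\[
\Phi=1+T+T^2y^5+mu^3y+T^{-1}u^5.
\]
In characteristic $5$, the system $u=\Phi=\Phi_T=0$ has the single solution $T=3$, $y=-1$. With $\zeta=T-3$ and $\eta=y+1$, the equation reads
\[
\Phi=-\zeta^2+T^2\eta^5+(my+T^{-1}u^2)u^3.
\]
Divide by $T^2$ and absorb a square root and a cube root of units into $\zeta$ and $u$. The result is $\zeta^2+u^3+\eta^5$, a rational double point of type $E_8$ \cite{Ar2}. Over $\Z$ we have $\Phi(3,0,-1)=-5$ at $(T,u,y)=(3,0,-1)$. So $\Phi$ does not lie in the square of the maximal ideal, and the total space is regular at this point.
\end{proof}

\subsection{Density}

\begin{prop}\label{p:dense}
The vectors $c\in\Z^8$ for which $X_c$ is an RDP surface over $\Z$ include a set of positive density.
\end{prop}

\begin{proof}
Call a quintic \emph{special} if it is singular at a point of a coordinate plane, or if it has a singular point whose quadratic part is a square. By properness, the special $Y_c$ form a closed subset $B\subset\A^8_{\Z[1/5]}$. If a quintic is not special, its singular locus misses a plane and so is finite. By Lemma~\ref{l:A} it consists of rational double points. The Fermat quintic shows that $0\notin B(\F_p)$ for $p\neq5$.

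We claim that $B_\C$ has codimension at least two. The diagonal torus rescales the four coefficients of the $x_i^5$ independently and preserves the special quintics. So it suffices to prove the claim in $V_\C$, where we may ignore the coordinate points. We count conditions along the other torus orbits of $\PP^3$.

At a point with exactly two non-zero coordinates $x_i,x_j$, the monomials $x_i^5$ and $x_j^5$ have independent differentials. One of $M_1,\dots,M_4$ has degree four in $x_i,x_j$ and is linear in a third variable, which gives a third independent differential. A singularity at the point thus imposes at least three conditions, and the point moves in dimension one.

At a point with exactly three non-zero coordinates, we use three fifth powers and a monomial that is linear in the remaining variable. This gives four conditions, and the point moves in dimension two.

A singularity at $(1,1,1,1)$ imposes four linear conditions. The quintic
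\[
3x_1^5+x_3^5+x_4^5-5x_1^3x_3x_4
\]
satisfies them, and its quadratic part there has rank two. Requiring a square is therefore at least one further condition. This gives five conditions, and the point moves in dimension three. The claim follows.

Now apply Theorem~\ref{t:sieve} with $N=5$ to the class of $(1,0,\dots,0)$. For $c$ in this class, Proposition~\ref{p:2} describes the fiber at $5$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

By Miyaoka and Reid \cite{Mi,Re}, the canonical model of every complex Godeaux surface with torsion group $\Z/5\Z$ has the form $X_c$ with $c\in\C^8$, and these surfaces form an irreducible moduli space of dimension eight. A subset of $\Z^8$ of positive density is Zariski dense in $\A^8$. The sheaf $\omega_{X_c}$ is ample on every fiber, since it pulls back to $\OO(1)$. So Proposition~\ref{p:dense} proves (2). It also yields infinitely many non-isomorphic smooth complex fibers, because the general $Y_c$ is smooth.

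Together with Propositions~\ref{p:0} and~\ref{p:1} and Lemma~\ref{l:inv}, this proves (1). In each case $Y_\C\to X_\C$ is a connected \'etale cover of degree $n$. For $\kappa=0$, a minimal surface with $h^1(\OO)=h^2(\OO)=0$ is a classical Enriques surface \cite{BM3}.

For (3), take $m=2$ in Proposition~\ref{p:2}. Then $27m^5+3125=3989$ is prime. The quotient of
\[
x_1^5+x_2^5+x_3^5+x_4^5+2x_1^3x_3x_4=0
\]
by $\mu_5$ is therefore regular. It is smooth over $\Z$ except at one point above $5$ and one point above $3989$.

It remains to prove (4). The plane $\PP^2_\Z$ is a rational example. For K3 surfaces, apply Theorem~\ref{t:sieve} with $N=1$ to the space of quartic forms. Let $B$ consist of the forms with a non-isolated singularity or with a singular point whose quadratic part is a square. Over $\C$ the discriminant is irreducible and its general member is nodal, so $B_\C$ has codimension at least two. A smooth quartic over $\F_p$ is given by the Fermat equation for odd $p$, and by $x^3y+y^3z+z^3w+w^4$ for $p=2$.

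The remaining classes are the irrational ruled, abelian and bielliptic surfaces, all of which have $q>0$. Let $X$ be an RDP surface over $\Z$, and let $p\neq\ell$ be primes. By Artin's theorem on simultaneous resolution \cite{Ar1}, there are a finite extension $R$ of $W(\bar\F_p)$ and a smooth proper algebraic space over $R$ which maps to $X_R$ by the minimal resolution on each fiber. The exceptional fibers are trees of rational curves, so this map induces isomorphisms on $H^1(-,\Q_\ell)$. By smooth and proper base change, the specialization map
\[
H^1(X_{\bar\F_p},\Q_\ell)\longrightarrow H^1(X_{\bar\Q},\Q_\ell)
\]
is an isomorphism. Its image is fixed by inertia at $p$. By the criterion of N\'eron--Ogg--Shafarevich, the Albanese variety of the resolution of $X_\Q$ has good reduction at every prime. It is therefore zero \cite{Ab1,Fo1}, and $q=0$. This completes the proof of Theorem~\ref{main}.

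\begin{rem}
The same use of Artin's theorem shows that our examples have potentially good reduction at every prime, in the category of algebraic spaces. For the Enriques surfaces \eqref{eq:0}, Schr\"oer's theorem says that the simultaneous resolution cannot be carried out over $\Z$ itself.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ab1} V. A. Abrashkin, \emph{Group schemes of period $p$ over the ring of Witt vectors}, Dokl. Akad. Nauk SSSR \textbf{283} (1985), 1289--1294.

\bibitem{Ab2} V. A. Abrashkin, \emph{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}, Math. USSR-Izv. \textbf{35} (1990), 469--518.

\bibitem{Ar1} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem{Ar2} M. Artin, \emph{Coverings of the rational double points in characteristic $p$}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 11--22.

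\bibitem{BMP} F. Bernasconi, G. Martin and Zs. Patakfalvi, \emph{On surfaces with smooth projective models over $\Z$}, arXiv:2601.13277.

\bibitem{BM2} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 23--42.

\bibitem{BM3} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. \textbf{35} (1976), 197--232.

\bibitem{Ch} T.-H. Chung, \emph{Semi-abelian reduction of Albanese varieties}, arXiv:2608.14417.

\bibitem{Ek} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{Fo1} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{Fo2} J.-M. Fontaine, \emph{Sch\'emas propres et lisses sur $\Z$}, in: Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993, 43--56.

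\bibitem{Ho} E. Horikawa, \emph{On the periods of Enriques surfaces I}, Math. Ann. \textbf{234} (1978), 73--88.

\bibitem{La} W. E. Lang, \emph{Classical Godeaux surface in characteristic $5$}, Math. Ann. \textbf{256} (1981), 419--427.

\bibitem{Mi} Y. Miyaoka, \emph{Tricanonical maps of numerical Godeaux surfaces}, Invent. Math. \textbf{34} (1976), 99--111.

\bibitem{Po} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem{Re} M. Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 75--92.

\bibitem{Sch} S. Schr\"oer, \emph{There is no Enriques surface over the integers}, Ann. of Math. \textbf{197} (2023), 1--63.

\bibitem{St} H. Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. \textbf{189} (1985), 507--513.

\end{thebibliography}

\end{document}
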